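\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bz}{\mathbf z}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Stable traveling $N$-pulse solutions for every $N$\\ in a three-component FitzHugh--Nagumo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a singularly perturbed three-component FitzHugh--Nagumo model has, at one fixed choice of its parameters, a nonlinearly stable traveling $N$-pulse solution for every $N$. Neither the required smallness of the perturbation parameter nor our bound on the spectral gap depends on $N$. The result covers the system parameters for which Teramoto and van Heijster computed a traveling $2$-pulse solution. First, we reduce the existence and eigenvalue problems to explicit systems of size $2N$, for arbitrary time constants and with errors that are uniform in $N$. Next, we solve these systems, one interface at a time. Finally, we show that opposite signs of the two coupling constants are necessary and sufficient for stable traveling $N$-pulse solutions to be attainable for every $N$, and that the two-component model has no traveling $N$-pulse solution with $N\ge2$.
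\end{abstract}

\section{Introduction}

Pulses in a reaction-diffusion system can lock into groups that move as one object, and it is natural to ask how large a stable group can be. If a single pulse has an oscillating tail, homoclinic bifurcation theory provides stable groups of any size \cite{San}; see \cite{NW} for a study of such tails in a three-component system. Without oscillations, this theory produces multi-pulses near degenerate configurations, such as flip points \cite{HS}. Here we construct stable groups of every size by a different mechanism, in which neighboring pulses need not be far apart.

We consider the model
\begin{equation}\label{FHN}
\left\{\begin{aligned}
U_t&=\eps^2U_{xx}+U-U^3-\eps(\alpha V+\beta W+\gamma),\\
\tau V_t&=V_{xx}+U-V,\\
\theta W_t&=D^2W_{xx}+U-W,
\end{aligned}\right.
\end{equation}
with $x\in\mathbb R$, $0<\eps\ll1$ and $(\tau,\theta)=\eps^{-2}(\hat\tau,\hat\theta)$. The system parameters $\alpha,\beta,\gamma\in\mathbb R$ and $D,\hat\tau,\hat\theta>0$ are independent of $\eps$. The model originates in gas-discharge physics \cite{Schenk}. We write $(U_b,U_b,U_b)$ for its constant solution with $U_b=-1+\cO(\eps)$.

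Doelman, van Heijster and Kaper constructed stationary $1$- and $2$-pulse solutions and traveling $1$-pulse solutions of \eqref{FHN}, and studied their stability with an Evans function \cite{DHK,HDK}. The interaction of many fronts was treated in \cite{HDKP} for $\tau,\theta=\cO(1)$, a regime without traveling pulses. For the present scaling, single fronts have been analyzed in detail \cite{CDHR,CHR}. Traveling fronts and pulses of a two-component model were obtained variationally in \cite{CCF}.

The closest work to ours is that of Teramoto and van Heijster \cite{TH}. They assumed $(\hat\tau,\hat\theta)=(1,D^2)$, which makes an action functional available, and derived existence and saddle-node conditions for traveling $1$- and $2$-pulse solutions. They solved the $2$-pulse condition numerically and gave $\alpha\beta<0$ as a necessary condition for its solvability. Their method does not yield stability, and for $N\ge3$ they recorded only the action functional.

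To state our results, we put
\[
(\alpha_1,\alpha_2)=(\alpha,\beta),\quad(\tau_1,\tau_2)=(\hat\tau,\hat\theta),\quad(D_1,D_2)=(1,D),\quad(V_1,V_2)=(V,W),\quad\kappa=\frac{\sqrt2}{3}.
\]
We use the frame $z=\eps^2ct-x$ with $c>0$, so that $z$ increases towards the rear of the wave. Let $n=2N$, let $\bz=(z_1<\dots<z_n)$ be the interface positions, and set $d_j=z_{j+1}-z_j$ and $\sigma_j=(-1)^{j-1}$. Thus $d_j$ is a pulse width for odd $j$ and a gap for even $j$. With $h(y)=\tanh(y/\sqrt2)$, the approximate profile and its sharp limit are
\[
U_0(z)=-1+\sum_{j=1}^n\sigma_jh\Big(\frac{z-z_j}{\eps}\Big),\qquad U_*(z)=-1+\sum_{j=1}^n\sigma_j\sgn(z-z_j).
\]
We say that \eqref{FHN} \emph{supports a traveling $N$-pulse solution} if, for all small $\eps$, it has a wave of speed $\eps^2c$, homoclinic to $(U_b,U_b,U_b)$, with $\|U-U_0\|_\infty\to0$ as $\eps\to0$. Here $c$ and the $d_j$ may depend on $\eps$, but stay in a compact subset of $(0,\infty)$.

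A wave is \emph{stable} if the $L^2$-spectrum of its linearization consists of the algebraically simple eigenvalue $0$ and a part in a half-plane $\{\re\le-\omega'\}$ with $\omega'>0$. For semilinear parabolic systems such as \eqref{FHN}, this implies that every solution starting sufficiently $H^1$-close to the wave converges exponentially to a nearby translate of it \cite[\S5.1]{Henry}, \cite[Ch.~4]{KP}.

Define
\[
R_i(\lambda)=\sqrt{c^2\tau_i^2+4D_i^2(1+\tau_i\lambda)},\qquad
G_{i,\lambda}(z)=\frac1{R_i(\lambda)}\exp\Big(\frac{c\tau_iz-R_i(\lambda)|z|}{2D_i^2}\Big),
\]
and $K_\lambda=\alpha G_{1,\lambda}+\beta G_{2,\lambda}$. For $1\le j,k\le n$, set
\begin{align}
\cH_j(c,\bz)&=\kappa c+\sigma_j\big((K_0*U_*)(z_j)+\gamma\big),\label{H}\\
\cM_{jk}(\lambda)&=\Big(\kappa\lambda-2\sum_{l=1}^n\sigma_j\sigma_lK_0(z_j-z_l)\Big)\delta_{jk}+2\sigma_j\sigma_kK_\lambda(z_j-z_k).\label{M}
\end{align}
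Let $\Delta=\det\cM$. The rows of $\cM(0)$ sum to zero, so $\Delta(0)=0$. Our first theorem extends the conditions of \cite{TH} to all $N$ and all time constants, and adds a stability criterion.

\begin{theorem}\label{T1}
Let the system parameters and $N\ge1$ be arbitrary.
\begin{enumerate}
\item[(i)] If \eqref{FHN} supports a traveling $N$-pulse solution, then every limit point of $(c,\bz-z_1)$ as $\eps\to0$ solves $\cH=0$.
\item[(ii)] We have $\Delta'(0)=-\det\big(\partial\cH/\partial(c,z_2,\dots,z_n)\big)$. If $\cH(c,\bz)=0$ and $\Delta'(0)\ne0$, then \eqref{FHN} supports a traveling $N$-pulse solution with speed $\eps^2(c+\cO(\eps))$ and interfaces $z_j+\cO(\eps)$.
\item[(iii)] This solution is stable if $\Delta$ has no zero $\lambda\ne0$ with $\re\lambda\ge0$. It has an unstable eigenvalue if $\Delta$ has a zero with $\re\lambda>0$, in particular if $\Delta'(0)<0$.
\end{enumerate}
\end{theorem}

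The next theorem is the main result. It contains no solvability or spectral hypothesis.

\begin{theorem}\label{T2}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\beta<0<\alpha$ and $0\le\gamma<\alpha+\beta$, the numbers $D>0$ and $\rho=\hat\theta/\hat\tau>1$ are fixed, and $\hat\tau$ is sufficiently large.
\item[(b)] $(\hat\tau,\hat\theta)=(1,D^2)$ with $D>1$, and $(\alpha,\beta,\gamma)$ is a sufficiently large multiple of a triple as in (a).
\item[(c)] $(\alpha,\beta,\gamma,D^2,\hat\tau,\hat\theta)$ is equal, or sufficiently close, to $(4,-1,0.8,3,1,3)$.
\end{enumerate}
Then there are $\eps_0,\omega,C>0$, independent of $N$, with the following property. For every $\eps\in(0,\eps_0)$ and every $N\ge1$, system \eqref{FHN} has a stable traveling $N$-pulse solution. Its $U$-component has exactly $2N$ zeros, $\|U-U_0\|_\infty\le C\eps$, and its nonzero spectrum has real part at most $-\eps^2\omega$. In case (c), one has $3.76\le c\le3.78$ and $3.6<d_j<13.5$, and one can take $\omega=1/40$.
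\end{theorem}

Case (c) is the example of \cite{TH}, where $c\approx3.771$ and $(d_1,d_2,d_3)\approx(3.67,13.17,3.76)$ were found for $N=2$. Our last theorem shows that the sign condition of \cite{TH} is sharp, and that the third component is needed.

\begin{theorem}\label{T3}
For $(\alpha,\beta)\in\mathbb R^2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha\beta<0$.
\item[(ii)] For every $N$ there are $(\gamma,D,\hat\tau,\hat\theta)$ for which \eqref{FHN} supports stable traveling $k$-pulse solutions for all $k\le N$.
\item[(iii)] For some $(\gamma,D,\hat\tau,\hat\theta)$, system \eqref{FHN} supports a traveling $2$-pulse solution.
\end{enumerate}
In (ii), one may prescribe any $D>0$ and any $\gamma$ with $\min\{\alpha,\beta\}<\gamma<\alpha+\beta$.

In the two-component cases $\alpha\beta=0$ and $(D,\hat\theta)=(1,\hat\tau)$, system \eqref{FHN} supports no traveling $N$-pulse solution with $N\ge2$.
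\end{theorem}

In \S\ref{S2} we carry out the reduction, uniformly in $N$, and prove Theorem~\ref{T1}. In \S\ref{S3} we solve the reduced problems and prove Theorems~\ref{T2} and~\ref{T3}. Some open questions are collected in \S\ref{S4}, and the appendix contains the elementary estimates for case (c).

\begin{remark}
The method of \S\ref{S2} is a Lyapunov--Schmidt reduction. The compactness argument in Lemma~\ref{Llin} is standard in gluing constructions, see for instance \cite{dPKW}. The spectral reduction is in the spirit of the SLEP method \cite{NF}, and the use of exponential weights goes back to \cite{Sat}. The case $N=1$ of Theorem~\ref{T1} is essentially contained in \cite{DHK,HDK}, and the corresponding determinant for the sharp interface problem appears in \cite{TH}. The function $\Gamma$ below gives the known speed equation for a single front \cite{CDHR}.
\end{remark}

\section{Traveling $N$-pulse solutions}\label{S2}

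\subsection{The profile of a traveling $N$-pulse solution}

A bounded traveling wave satisfies $D_i^2V_i''-c\tau_iV_i'+U-V_i=0$, so $V_i=G_{i,0}*U$. The remaining equation is
\begin{equation}\label{S}
S(U):=\eps^2U''-\eps^2cU'+U-U^3-\eps(K_0*U+\gamma)=0.
\end{equation}
We first compute the slow components $V_i^*=G_{i,0}*U_*$ of the sharp profile. Put
\[
a_i=\frac{R_i(0)-c\tau_i}{2D_i^2},\qquad b_i=\frac{R_i(0)+c\tau_i}{2D_i^2},\qquad\nu_i=\frac{c\tau_i}{R_i(0)}.
\]
Then $0<a_i<b_i$ and $a_i(1+\nu_i)=b_i(1-\nu_i)=2/R_i(0)$. The function $G_{i,0}*\sgn$ equals $1-(1+\nu_i)e^{-a_iz}$ for $z\ge0$ and $-1+(1-\nu_i)e^{b_iz}$ for $z\le0$. The influence on the $j$-th interface of those ahead of it and behind it is measured by
\[
P_{ij}=-\sum_{k<j}\sigma_j\sigma_ke^{-a_i(z_j-z_k)},\qquad Q_{ij}=-\sum_{k>j}\sigma_j\sigma_ke^{-b_i(z_k-z_j)}.
\]
These numbers lie in $[0,1)$, because
\begin{equation}\label{rec}
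P_{i1}=0,\quad P_{i,j+1}=(1-P_{ij})e^{-a_id_j},\qquad Q_{in}=0,\quad Q_{ij}=(1-Q_{i,j+1})e^{-b_id_j}.
\end{equation}
Summing over the interfaces gives, for $z_j\le z\le z_{j+1}$,
\begin{equation}\label{V}
1-\sigma_jV_i^*(z)=(1+\nu_i)(1-P_{ij})e^{-a_i(z-z_j)}+(1-\nu_i)(1-Q_{i,j+1})e^{-b_i(z_{j+1}-z)}.
\end{equation}
With $A_i=\alpha_i(1+\nu_i)$ and $\Gamma(c)=\alpha\nu_1+\beta\nu_2-\kappa c$, we obtain
\begin{equation}\label{HPQ}
\cH_j=\sum_iA_iP_{ij}-\sum_i\alpha_i(1-\nu_i)Q_{ij}-\Gamma(c)+\sigma_j\gamma .
\end{equation}

\subsection{The existence condition}

Fix the system parameters, a compact interval $I\subset(0,\infty)$ and $d>0$. We call $(c,\bz)$ \emph{admissible} if $c\in I$ and all $d_j\ge d$. In Lemmas~\ref{Llin}--\ref{Lspec}, all constants and all smallness conditions on $\eps$ are uniform over $N$ and over admissible $(c,\bz)$. This is possible because every sum over interfaces that occurs is dominated by a geometric series.

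Put
\[
\eta_c=\min_i\frac{c\tau_i}{2D_i^2},\qquad\lambda_0=\frac1{2\max_i\tau_i}.
\]
For $\eta\in[0,\eta_c]$ we use the norms
\[
\|f\|=\sup_ze^{-\eta z}|f(z)|,\qquad\|w\|_*=\|w\|+\eps\|w'\|+\eps^2\|w''\|,\qquad|\zeta|=\max_je^{-\eta z_j}|\zeta_j|
\]
for continuous functions, $C^2$ functions and vectors, respectively. Matrices carry the induced norm. If $\re\lambda\ge-\lambda_0$, then $\re R_i(\lambda)\ge R_i(-\lambda_0)>c\tau_i$. Hence, uniformly in such $\lambda$,
\begin{equation}\label{Kb}
e^{-\eta z}\big(|K_\lambda(z)|+|K_\lambda'(z)|\big)\le Ce^{-|z|/C}\qquad(z\neq0).
\end{equation}
Let $L=\eps^2\partial_z^2+1-3U_0^2$ and $\psi_j(z)=h'((z-z_j)/\eps)$, and let $\av f$ be the vector with entries $\av f_j=\eps^{-1}\int f\psi_j\,dz$. Note that $\int h'=2$ and $\int h'^2=2\kappa$.

\begin{lemma}\label{Llin}
Fix $C_0>0$ and let $\eps$ be small. Let $\re\Lambda\ge-1$ and $|\Lambda|\le C_0$, and let $\cB$ be a linear operator with $\|\cB w\|\le C_0\eps\|w\|_*$. For every $f$ with $\|f\|<\infty$, the problem
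\begin{equation}\label{proj}
(L-\Lambda+\cB)w+f=\sum_j\ell_j\psi_j,\qquad\av w=0,
\end{equation}
has a unique solution $(w,\ell)$ with $\|w\|_*<\infty$. It satisfies
\[
\|w\|_*+|\ell|\le C\|f\|,\qquad|2\kappa\ell-\av f|\le C\eps\|f\|.
\]
\end{lemma}

\begin{proof}
The weighted integrals of $L\psi_j=3\big(h((z-z_j)/\eps)^2-U_0^2\big)\psi_j$ and of $\psi_j\sum_{k\ne j}\psi_k$ are exponentially small in $1/\eps$. Testing \eqref{proj} with $\psi_j$ therefore gives
\begin{equation}\label{mult}
|2\kappa\ell-\av f|\le C\eps(\|w\|_*+|\ell|).
\end{equation}
Thus the second estimate follows from the first. By a Neumann series, it suffices to prove solvability and the first estimate for $\cB=0$. By \eqref{mult}, the equation and interpolation, that estimate reduces to $\|w\|\le C\|f\|$.

Suppose that this fails. Then there is a sequence of data, with $N$ allowed to vary, along which $\eps\to0$, $\|w\|=1$ and $\|f\|\to0$. It follows that $\|w\|_*$ is bounded and $|\ell|\to0$. Choose $z_*$ with $e^{-\eta z_*}|w(z_*)|\ge1/2$. A subsequence of $e^{-\eta z_*}w(z_*+\eps y)$ converges locally to a bounded nonzero solution of
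\[
\tilde w''+(1-3\tilde h^2)\tilde w=\tilde\Lambda\tilde w,\qquad\re\tilde\Lambda\ge-1.
\]
Here either $\tilde h\equiv1$, or $\tilde h$ is a translate of $h$ and, by dominated convergence, $\int\tilde w\tilde h'=0$. The first case is impossible since $\re(2+\tilde\Lambda)>0$. In the second case $\tilde w$ decays exponentially. The operator $\partial_y^2+1-3h^2$ has spectrum $(-\infty,-2]\cup\{-3/2,0\}$, and its kernel is spanned by $h'$. This is again a contradiction.

Finally, $L-\Lambda$ is a compact perturbation of the isomorphism $\eps^2\partial_z^2-2-\Lambda$. Problem \eqref{proj} adds $n$ unknowns and $n$ constraints, so it has Fredholm index zero. Hence uniqueness implies existence.
\end{proof}

\begin{lemma}\label{Lex}
Take $\eta=0$. For small $\eps$ there is a continuous map $\cH^\eps$ on the admissible set with $|\cH^\eps-\cH|\le C\eps$ and the following property. At each zero of $\cH^\eps$, equation \eqref{S} has a solution $U=U_0+\phi$ with $\|\phi\|_*\le C\eps$. This solution has exactly $n$ zeros and tends to $U_b$ as $z\to\pm\infty$.
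\end{lemma}

\begin{proof}
Since $h''+h-h^3=0$ and $\|K_0*(U_0-U_*)\|\le C\eps$, we have
\[
S(U_0)=-\eps c\sum_j\sigma_j\psi_j-\eps(K_0*U_*+\gamma)+\cO(\eps^2).
\]
The function $K_0*U_*$ is uniformly bounded and Lipschitz. So $\|S(U_0)\|\le C\eps$ and $\av{S(U_0)}_j=-2\eps\sigma_j\cH_j+\cO(\eps^2)$. Moreover,
\[
S(U_0+\phi)=(L+\cB)\phi+S(U_0)-3U_0\phi^2-\phi^3,\qquad\cB\phi=-\eps^2c\phi'-\eps K_0*\phi.
\]
By Lemma~\ref{Llin} and the contraction principle, the problem
\begin{equation}\label{nl}
S(U_0+\phi)=\sum_j\ell_j\psi_j,\qquad\av\phi=0
\end{equation}
has a unique solution in a ball $\|\phi\|\le r_0$, where $r_0$ is independent of $\eps$ and $N$. This solution is continuous in $(c,\bz)$, and it satisfies $\|\phi\|_*\le C\eps$ and $2\kappa\ell=\av{S(U_0)}+\cO(\eps^2)$. We set $\cH_j^\eps=-\kappa\sigma_j\ell_j/\eps$.

Let $\cH^\eps=0$. The zeros of $U$ are counted using $U=U_0+\cO(\eps)$ and $\eps U'=\sum_j\sigma_j\psi_j+\cO(\eps)$. Any local limit $\tilde U$ of translates $U(\cdot+s)$ with $|s|\to\infty$ solves \eqref{S} and is uniformly $\cO(\eps)$-close to $-1$. Then $w=\tilde U-U_b$ satisfies $\|\eps^2w''-2w\|\le C\eps\|w\|_*$, which forces $w=0$.
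\end{proof}

\subsection{The eigenvalue problem}

Let $U$ be a solution from Lemma~\ref{Lex}. We write the spectral parameter as $\eps^2\lambda$ and assume $\re\lambda>-\lambda_0$. The slow components of an eigenfunction are $G_{i,\lambda}*u$, where its first component $u$ solves
\[
T(\lambda)u:=\eps^2u''-\eps^2cu'+(1-3U^2)u-\eps K_\lambda*u-\eps^2\lambda u=0 .
\]

\begin{lemma}\label{Lspec}
Let $\eta\in[0,\eta_c]$. There is $\Lambda_0$ such that, for small $\eps$, the spectrum in $\re\lambda>-\lambda_0$ consists of isolated eigenvalues with $|\lambda|<\Lambda_0\eps^{-2}$. For $\re\lambda>-\lambda_0$ and $|\lambda|\le\Lambda_0\eps^{-2}$ there is an analytic matrix $\cM^\eps(\lambda)$ with
\begin{equation}\label{Merr}
\|\cM^\eps(\lambda)-\cM(\lambda)\|\le C\eps(1+|\lambda|)
\end{equation}
and the following properties. Every eigenvalue is a zero of $\det\cM^\eps$, and the converse holds for $\eta=0$. If $0$ is a simple zero, then it is an algebraically simple eigenvalue.
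\end{lemma}

\begin{proof}
\emph{Far field.} The exponents $\xi$ of the linearization about the background state solve
\[
s_1s_2\Big(\eps^2(\xi^2-c\xi-\lambda)+1-3U_b^2-\eps\sum_i\frac{\alpha_i}{s_i}\Big)=0,\qquad s_i=1+\tau_i\lambda+c\tau_i\xi-D_i^2\xi^2.
\]
In the strip $0\le\re\xi\le\eta_c$ we have $\re s_i\ge1/2$, and the bracket has real part at most $-1$. So the strip contains no exponent. Consequently the wave converges exponentially, and the linearized problem is Fredholm of index zero. Moreover, bounded eigenfunctions and generalized eigenfunctions decay exponentially at both ends, and are $\cO(e^{\eta_cz})$ as $z\to-\infty$.

\emph{Large $\lambda$.} Put $\Lambda=\eps^2\lambda$. In unweighted norms, $T(\lambda)u=0$ reads $\eps^2u''-(2+\Lambda)u=g$ with $\|g\|\le C(\|u\|+\eps\|u'\|)$. The Green's function of the left-hand side gives $\|u\|+\eps\|u'\|\le C|2+\Lambda|^{-1/2}\|g\|$. Hence $u=0$ if $|\Lambda|\ge\Lambda_0$ and $\Lambda_0$ is large. The analytic Fredholm theorem now gives the first assertion.

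\emph{Reduction.} Let $\chi_k(z)=\chi(z-z_k)$, where $\chi$ is smooth, equals $1$ on $[-d/4,d/4]$, and is supported in $(-d/2,d/2)$. For $\zeta\in\mathbb C^n$, put $\Phi\zeta=\eps U'\sum_k\zeta_k\chi_k$. All errors below are measured in the weighted norms. We have $\av{\Phi\zeta}_j=2\kappa\sigma_j\zeta_j+\cO(\eps|\zeta|)$. So each $u$ splits uniquely as $\Phi\zeta+w$ with $\av w=0$. Differentiating \eqref{S}, we find
\begin{equation}\label{TPhi}
\begin{aligned}
T(\lambda)\Phi\zeta={}&\eps^2\sum_k\zeta_k\big(\chi_k\,(K_0*U')-K_\lambda*(\chi_kU')\big)-\eps^2\lambda\Phi\zeta\\
&+\eps^3\sum_k\zeta_k\big(2\chi_k'U''+\chi_k''U'-c\chi_k'U'\big).
\end{aligned}
\end{equation}
The second line is supported at distance at least $d/4$ from the interfaces, where $|U'|+\eps|U''|\le C$. It is therefore $\cO(\eps^2|\zeta|)$, and its contribution to $\av{\,\cdot\,}$ is exponentially small.

In the first line we insert $U'=\eps^{-1}\sum_l\sigma_l\psi_l+\phi'$ and use
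\[
K_0*\phi'=K_0'*\phi,\qquad K_\lambda*(\chi_k\phi')=K_\lambda'*(\chi_k\phi)-K_\lambda*(\chi_k'\phi).
\]
Since $\phi=\cO(\eps)$, the bound \eqref{Kb} gives
\begin{align*}
\sum_k\zeta_k\chi_k\,(K_0*U')&=2\sum_{k,l}\zeta_k\chi_k\sigma_lK_0(\cdot-z_l)+\cO(\eps|\zeta|),\\
\sum_k\zeta_kK_\lambda*(\chi_kU')&=2\sum_k\zeta_k\sigma_kK_\lambda(\cdot-z_k)+\cO(\eps|\zeta|).
\end{align*}
The leading terms and their derivatives are $\cO(|\zeta|)$. So applying $\av{\,\cdot\,}_j$ to them returns twice their value at $z_j$, up to $\cO(\eps|\zeta|)$. For $f=T(\lambda)\Phi\zeta$ we conclude that
\[
\|f\|\le C\eps^2(1+|\lambda|)|\zeta|,\qquad
\av f_j=-2\eps^2\sigma_j(\cM(\lambda)\zeta)_j+\cO\big(\eps^3(1+|\lambda|)|\zeta|\big).
\]

The operator $T(\lambda)$ has the form $L-\Lambda+\cB$ of Lemma~\ref{Llin}. Let $(w,\ell)$ solve \eqref{proj} for this $f$, and define $E(\lambda)\zeta=\Phi\zeta+w$ and $(\cM^\eps(\lambda)\zeta)_j=-\kappa\sigma_j\ell_j/\eps^2$. Both are analytic in $\lambda$, and Lemma~\ref{Llin} yields \eqref{Merr}. By uniqueness, $E(\lambda)$ maps $\ker\cM^\eps(\lambda)$ bijectively onto the kernel of $T(\lambda)$ in the weighted space. Together with the far-field analysis, this proves the statements on eigenvalues.

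Finally, let $0$ be a simple zero of $\det\cM^\eps$. Then $\ker T(0)$ is spanned by $U'$. A Jordan chain would give $u(\lambda)=U'+\lambda u_1$ with $T(\lambda)u(\lambda)=\cO(\lambda^2)$. Let $\zeta(\lambda)$ be its coefficient vector in the splitting above, so that $\zeta(0)\ne0$. Lemma~\ref{Llin}, applied to $u(\lambda)-E(\lambda)\zeta(\lambda)$, gives $\cM^\eps(\lambda)\zeta(\lambda)=\cO(\lambda^2)$. By Cramer's rule $\det\cM^\eps=\cO(\lambda^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Here $N$ is fixed and $\eta=0$.

(i) Replace each $z_j$ by $z_j+\eps y_j$, with $|y_j|\le1$, in both $U_0$ and $\psi_j$. Uniformly in $y$,
\[
\sigma_j\av{U-U_0}_j=\int\big(h(s+y_j)-h(s)\big)h'(s)\,ds+o(1).
\]
The integral has the sign of $y_j$. By the Poincar\'e--Miranda theorem, $\av{U-U_0}=0$ for some $y=o(1)$. Then $U-U_0$ is the small solution of \eqref{nl}, with $\ell=0$. Hence $\cH^\eps=0$, and we let $\eps\to0$.

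(ii) Differentiating \eqref{H} gives $\partial\cH_j/\partial z_k=-\cM_{jk}(0)$. The differential equations for $V_i^*$ and $G_{i,\lambda}$ give
\[
\partial_cV_i^*=-\tau_iG_{i,0}*G_{i,0}*U_*',\qquad\partial_\lambda G_{i,\lambda}|_{\lambda=0}=-\tau_iG_{i,0}*G_{i,0}.
\]
Since $U_*'=2\sum_k\sigma_k\delta_{z_k}$, it follows that $\partial_c\cH=\cM'(0)\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. Replacing the first column of $\cM(\lambda)$ by $\cM(\lambda)\mathbf 1$ does not change $\Delta$. As $n-1$ is odd, this yields the formula for $\Delta'(0)$. If $\Delta'(0)\ne0$, we fix $z_1$. By Brouwer degree, $\cH^\eps$ has a zero within $\cO(\eps)$ of $(c,\bz)$, and Lemma~\ref{Lex} applies.

(iii) We have $\cM^\eps=\kappa\lambda+\cO(1+\eps|\lambda|)$, so the zeros of $\det\cM^\eps$ stay bounded as $\eps\to0$. Also $\det\cM^\eps\to\Delta$ locally uniformly. Both claims follow from Hurwitz's theorem and Lemma~\ref{Lspec}. If $\Delta'(0)<0$, then $\Delta$ has a positive zero, because $\Delta(\lambda)\sim(\kappa\lambda)^n$ as $\lambda\to+\infty$.
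\end{proof}

\begin{remark}
By (ii), a branch of solutions of $\cH=0$ can fold only where $\Delta'(0)=0$. If $(\hat\tau,\hat\theta)=(1,D^2)$, then $e^{-cz_j}\cM_{jk}(0)$ is symmetric, so $(e^{-cz_j})_j$ is a left null vector of $\cM(0)$. When $\cM(0)$ has rank $n-1$, the fold condition therefore becomes $\sum_je^{-cz_j}\partial_c\cH_j=0$. For $N=1,2$ this is the saddle-node condition of \cite{TH}.
\end{remark}

\section{Stable traveling $N$-pulse solutions}\label{S3}

For a fast wave the rates $b_i$ are large, so an interface hardly feels those behind it. Without the terms $Q_{ij}$, the system \eqref{HPQ} is triangular: its first equation determines $c$, and each later equation determines one more $d_j$. The matrix $\cM$ is nearly triangular for the same reason, and an exponential weight makes it nearly diagonal.

\subsection{A criterion that is uniform in $N$}

Fix $I=[c_-,c_+]$, $d,\delta>0$ and $\omega\in(0,\lambda_0)$. For $c\in I$, put
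\[
r_i=R_i(-\omega),\qquad M_0=\sum_i\frac{2|\alpha_i|}{r_i},\qquad X=\frac1{e^{\eta_cd}-1},\qquad\mu_j=\sum_ia_iA_iP_{ij}.
\]
We require the following for all $c\in I$.
\begin{enumerate}
\item[(C1)] $\sum_i4|\alpha_i|D_i^2\tau_i/r_i^3<\kappa/2$, and $\Gamma(c_+)+\delta<\gamma<\Gamma(c_-)-\delta$.
\item[(C2)] $(|\alpha|+|\beta|)X^2<\delta$, and $M_0(2X+X^2)<\kappa\omega/2$.
\item[(C3)] Whenever $|t_j-(1-\sigma_j)\gamma|\le2\delta$ for $2\le j\le n$, there are $d_1,\dots,d_{n-1}\ge d$ with
\begin{equation}\label{tri}
\sum_iA_iP_{ij}=t_j,\qquad\mu_j\ge2\kappa\omega\qquad(2\le j\le n).
\end{equation}
\end{enumerate}
Only (C3) involves $N$.

\begin{lemma}\label{Lcrit}
Assume (C1) and (C2). There is $\eps_0>0$ such that, for $\eps<\eps_0$ and every $N$ satisfying (C3), the map $\cH^\eps$ has a zero with $c\in I$ and with $d_j$ as in (C3). The corresponding wave is stable, and its nonzero spectrum lies in $\re\lambda\le-\omega$.
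\end{lemma}

\begin{proof}
\emph{Existence.} Let $\cH^0$ be \eqref{HPQ} without the terms $Q_{ij}$. For $e\in[-\delta,\delta]^n$, the system $\cH^0=e$ reads
\[
\Gamma(c)=\gamma-e_1,\qquad\sum_iA_iP_{ij}=t_j:=(1-\sigma_j)\gamma+e_j-e_1\quad(j\ge2).
\]
By (C1), $\Gamma'=\sum_i4\alpha_iD_i^2\tau_i/R_i(0)^3-\kappa<0$, and the first equation has a unique solution $c(e)\in I$. By (C3), the others have a solution satisfying \eqref{tri}. In view of \eqref{rec}, $d_j$ solves
\begin{equation}\label{fj}
f_j(d_j)=t_{j+1},\qquad f_j(s)=\sum_iA_i(1-P_{ij})e^{-a_is},
\end{equation}
and $f_j'(d_j)=-\mu_{j+1}<0$. Since $f_j'$ has at most one zero, there is only one such root. By induction and the implicit function theorem, $(c(e),\bz(e))$ is unique and continuous in $e$, once we set $z_1=0$.

As $b_i\ge2\eta_c$, we have $Q_{ij}\le e^{-b_id}\le X^2$. Hence, for small $\eps$ and independently of $N$,
\[
\max_j|\cH_j^0-\cH_j^\eps|\le(|\alpha|+|\beta|)X^2+C\eps<\delta.
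\]
So $e\mapsto(\cH^0-\cH^\eps)(c(e),\bz(e))$ maps the cube continuously into itself. Brouwer's theorem gives a fixed point, and there $\cH^\eps=0$.

\emph{Stability.} Take $\eta=\eta_c$ and $\re\lambda\ge-\omega$, so that $\re R_i(\lambda)\ge r_i>c\tau_i$. By \eqref{M},
\[
\cM_{jj}=\kappa\lambda+\mu_j+\sum_i2\alpha_i\Big(\frac1{R_i(\lambda)}-\frac1{R_i(0)}\Big)+\sum_i\frac{2\alpha_iQ_{ij}}{R_i(0)}.
\]
Since $|R_i(\lambda)^{-1}-R_i(0)^{-1}|\le2D_i^2\tau_i|\lambda|/r_i^3$, the first sum has modulus at most $\kappa|\lambda|/2$. The second has modulus at most $M_0X^2$. For $k\ne j$, the formula for $G_{i,\lambda}$ gives
\[
e^{-\eta(z_j-z_k)}|\cM_{jk}|\le M_0e^{-\eta|z_j-z_k|},
\]
and these terms sum over $k\neq j$ to at most $2M_0X$.

Let $\mathcal D(\lambda)=\operatorname{diag}(\kappa\lambda+\mu_j)$ and $\Omega=\{\re\lambda>-\omega,\ |\lambda|<\Lambda_0\eps^{-2}\}$. On $\partial\Omega$ we have $|\lambda|\ge\omega$. So \eqref{Merr} and (C2) give
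\[
\|\cM^\eps-\mathcal D\|\le\frac{\kappa|\lambda|}2+M_0(2X+X^2)+C\eps(1+|\lambda|)<\kappa|\lambda|
\]
for small $\eps$, independently of $N$. On the other hand, $\mu_1=0$ and $\mu_j\ge2\kappa\omega$ for $j\ge2$, so
\[
|\kappa\lambda+\mu_j|^2=\kappa^2|\lambda|^2+\mu_j(\mu_j+2\kappa\re\lambda)\ge\kappa^2|\lambda|^2 .
\]
Thus $\mathcal D+s(\cM^\eps-\mathcal D)$ is invertible on $\partial\Omega$ for all $s\in[0,1]$. By the argument principle, $\det\cM^\eps$ has as many zeros in $\Omega$ as $\det\mathcal D$, namely one. That zero is the translation eigenvalue $\lambda=0$, and Lemma~\ref{Lspec} completes the proof.
\end{proof}

\subsection{Coexistence for all $N$}

The next lemma shows that the recursion \eqref{fj} can be continued indefinitely.

\begin{lemma}\label{Linv}
Let $\beta<0<\alpha$, $\gamma\ge0$ and $d'>d$, and put $m=|A_2|(1-e^{-a_2d})$. Suppose that, for all $c\in I$, we have $a_1>a_2$ and
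\begin{align}
A_1e^{-a_1d}+A_2e^{-a_2d}&>2\gamma+4\delta,\label{R1}\\
m\big(e^{-a_2d'}-e^{-a_1d'}\big)&>(A_1+A_2-2\gamma)e^{-a_1d'}+4\delta,\label{R2}\\
(a_1-a_2)\,m\,e^{-a_2d'}&>2a_1\delta+2\kappa\omega.\label{R3}
\end{align}
Then (C3) holds for every $N$, with $d<d_j<d'$.
\end{lemma}

\begin{proof}
Set $t_1=0$. Assume that $\sum_iA_iP_{ij}=t_j$ and $0\le P_{2j}\le e^{-a_2d}$, which is true for $j=1$. Eliminating $P_{1j}$ from \eqref{fj} gives
\[
f_j(s)-t_{j+1}=(A_1+A_2)e^{-a_1s}-|A_2|(1-P_{2j})\big(e^{-a_2s}-e^{-a_1s}\big)-\big(t_je^{-a_1s}+t_{j+1}\big).
\]
Here $m\le|A_2|(1-P_{2j})\le|A_2|$. One of $t_j,t_{j+1}$ lies within $2\delta$ of $0$, and the other within $2\delta$ of $2\gamma$. So for $s\geq0$,
\[
2\gamma e^{-a_1s}-4\delta\le t_je^{-a_1s}+t_{j+1}\le2\gamma+4\delta.
\]
Now \eqref{R1} and \eqref{R2} give $f_j(d)>t_{j+1}>f_j(d')$. Hence \eqref{fj} has a root $d_j\in(d,d')$. By \eqref{rec}, $P_{2,j+1}\le e^{-a_2d}$ and $|A_2|P_{2,j+1}\ge me^{-a_2d'}$. Finally, \eqref{R3} gives
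\[
\mu_{j+1}=a_1t_{j+1}+(a_1-a_2)|A_2|P_{2,j+1}\ge2\kappa\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemmas~\ref{Lex}, \ref{Lcrit} and~\ref{Linv}, it suffices to verify (C1), (C2) and the hypotheses of Lemma~\ref{Linv}.

(a) Let $c_0=(\alpha+\beta-\gamma)/\kappa>0$ and $I=[c_0/2,2c_0]$. As $\hat\tau\to\infty$ with $\rho$ fixed, we have, uniformly on $I$,
\begin{equation}\label{lim}
A_i\to2\alpha_i,\qquad\hat\tau a_1\to\frac1c,\qquad\hat\tau a_2\to\frac1{\rho c},\qquad\Gamma(c)\to\gamma+\kappa(c_0-c).
\end{equation}
We take
\begin{equation}\label{choice}
d=s\hat\tau,\qquad\omega=\omega_1/\hat\tau,\qquad\text{with constants } s>0,\quad0<\omega_1<\frac1{2\rho},\quad0<\delta<\frac{\kappa c_0}2 .
\end{equation}
The sum in (C1) is then $\cO(\hat\tau^{-2})$, and $X=\cO(e^{-k\hat\tau^2})$ for some $k>0$. So (C1) and (C2) hold for large $\hat\tau$, for any such constants.

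Put $d'=s'\hat\tau$, multiply \eqref{R3} by $\hat\tau$, and pass to the limit \eqref{lim} in \eqref{R1}--\eqref{R3}. Consider first $\delta=\omega_1=0$. Since $\alpha+\beta>\gamma$, the limit of \eqref{R1} holds on $I$ for small $s$. Since $\rho>1$, the limit of \eqref{R2} then holds for large $s'$, and the limit of \eqref{R3} holds as well. These strict inequalities persist for small $\delta,\omega_1>0$, and then for large finite $\hat\tau$.

(b) All the conditions are unchanged if $\alpha,\beta,\gamma,c,\delta,\omega$ are multiplied by a positive number and $\hat\tau,\hat\theta$ are divided by it. Apply (a) with $\rho=D^2$, and take that number to be $\hat\tau$.

(c) The conditions are verified in the appendix. They are strict inequalities, so they persist for nearby parameters.
\end{proof}

\subsection{A necessary and sufficient condition on the coupling constants}

We now prove Theorem~\ref{T3}. The implication (ii)$\Rightarrow$(iii) is immediate.

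\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Nothing above used $D_1=1$. So we may exchange the slow components and assume $\beta<0<\alpha$. Fix $N$ and $\gamma\in(\beta,\alpha+\beta)$, and put $p_*=(\gamma-\beta)/\alpha\in(0,1)$. Write $s_j=a_1d_j$ and $(p_j,q_j)=(P_{1j},P_{2j})$. In the limit \eqref{lim}, with $\delta=0$, the equations in \eqref{tri} become
\[
p_{j+1}=(1-p_j)e^{-s_j},\qquad q_{j+1}=(1-q_j)e^{-s_j/\rho},\qquad\alpha p_j+\beta q_j=\tfrac12(1-\sigma_j)\gamma,
\]
with $p_1=q_1=0$. The quantity $\mu_j/(2a_1)$ becomes $\tilde\mu_j=\alpha p_j+\beta q_j/\rho$.

We claim that, for large $\rho$, these equations can be solved up to $j=n$ with $s_j>0$ and $\tilde\mu_{j+1}>0$. We prove this by induction, together with the following limits as $\rho\to\infty$: $(p_j,q_j)\to(0,0)$ for odd $j$, and $(p_j,q_j)\to(p_*,1)$ for even $j$.

For odd $j$, the equation for $s_j$ converges locally in $C^1$ to $\alpha e^{-s}+\beta=\gamma$. This equation has the simple root $-\ln p_*>0$. Hence a nearby root $s_j$ exists, $(p_{j+1},q_{j+1})\to(p_*,1)$, and $\tilde\mu_{j+1}\to\alpha p_*>0$. For even $j$ we have $q_j<1$, and the solution is
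\[
s_j=\frac\rho{\rho-1}\ln\frac{\alpha(1-p_j)}{|\beta|(1-q_j)}\to\infty .
\]
Thus $p_{j+1}\to0$, $q_{j+1}\le1-q_j\to0$, and $\tilde\mu_{j+1}=\alpha p_{j+1}(1-1/\rho)>0$. This proves the claim.

Fix such a $\rho$. The Jacobian of the system with respect to $(s_1,\dots,s_{n-1})$ is triangular, with diagonal entries $-\tilde\mu_{j+1}\ne0$. So the solution persists under small changes of $A_1$, $A_2$, $a_2/a_1$ and the $t_j$. By \eqref{lim}, condition (C3) holds on $I=[c_0/2,2c_0]$ for large $\hat\tau$, provided that the constants in \eqref{choice} are small. By truncation it also holds for every smaller $N$. Conditions (C1) and (C2) hold as before, and Lemma~\ref{Lcrit} applies.
\end{proof}

By Theorem~\ref{T1}(i), the two remaining assertions follow once we show that $\cH=0$ has no solution. If $K_0\equiv0$, this is clear from $\cH_1+\cH_2=2\kappa c$. We therefore assume $K_0\not\equiv0$.

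\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Suppose that $\alpha\beta\ge0$, $N=2$ and $\cH=0$. Then $K_0$ has one sign. Let $F$ be the convolution of $|K_0|$ with the indicator function of $[z_1,z_2]\cup[z_3,z_4]$. By \eqref{H},
\begin{equation}\label{eq}
F(z_1)=F(z_3),\qquad F(z_2)=F(z_4).
\end{equation}
For $s>0$, put $f(s)=|K_0(s)|$ and $g(s)=|K_0(-s)|$. Both are strictly decreasing, and $f\ge g$ because $a_i<b_i$. The contribution of the second pulse to $F$ increases on $[z_1,z_2]$, and that of the first pulse decreases on $[z_3,z_4]$. Therefore
\[
\int_0^{d_1}(f-g)<F(z_2)-F(z_1)=F(z_4)-F(z_3)<\int_0^{d_3}(f-g),
\]
so $d_3>d_1$. With $l=d_1+d_2$, it follows that
\[
F(z_3)-F(z_1)=\int_{d_1}^{d_3}g+\int_{d_2}^{l}f-\int_l^{l+d_3}g
=\int_{d_1}^{d_3}\big(g(s)-g(s+l)\big)ds+\int_{d_2}^{l}\big(f(s)-g(s+d_1)\big)ds>0 .
\]
This contradicts \eqref{eq}.
\end{proof}

\begin{remark}
For $(\hat\tau,\hat\theta)=(1,D^2)$, this implication is the necessary condition stated in \cite{TH}. The argument in the arXiv version uses that $V_i^*(z_3)+V_i^*(z_4)-V_i^*(z_1)-V_i^*(z_2)$ has the sign of $d_3-d_1$. That expression is strictly positive at $d_3=d_1$, so the sign claim fails for $d_3$ slightly below $d_1$. The proof above does not need it.
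\end{remark}

\begin{proof}[Proof of the two-component statement]
In these cases $K_0=\alpha_*G_{i,0}$ for one index $i$, which we drop. Suppose that $\cH=0$ with $n\ge4$. Multiplying the equation for $V^*+1$ by $(V^*)'$ and integrating gives $2\sum_j\sigma_jV^*(z_j)=-c\tau_i\int((V^*)')^2<0$. Since $\sum_j\cH_j=0$, we get $\alpha_*>0$.

Next, $\cH_j+\cH_{j+1}=0$ shows that $\sigma_jV^*$ is larger at $z_{j+1}$ than at $z_j$. By \eqref{V}, it is concave in between. Hence
\[
0<\sigma_j(V^*)'(z_j)=\frac2{R(0)}(1-P_j-Q_j)\qquad(j<n).
\]
Thus all the points $Y_j=(P_j,Q_j)$, including $Y_n$, lie in the triangle $P,Q\ge0$, $P+Q<1$. By \eqref{HPQ}, $Y_{j+2}-Y_j=k_j(a,b)$ for some real numbers $k_j$.

Consider $\Psi_+=(1-P)^bQ^a$ and $\Psi_-=P^b(1-Q)^a$. Their logarithmic derivatives in the direction $(a,b)$ are
\[
ab\Big(\frac1Q-\frac1{1-P}\Big)\qquad\text{and}\qquad ab\Big(\frac1P-\frac1{1-Q}\Big),
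\]
and both are positive inside the triangle. By \eqref{rec}, $\Psi_-(Y_{j+1})=\Psi_+(Y_j)$. So $k_j>0$ implies $\Psi_-(Y_{j+3})>\Psi_-(Y_{j+1})$, and hence $k_{j+1}>0$. Now $k_1>0$, since $P_3>0=P_1$. Therefore $k_{n-2}>0$, which contradicts $Q_n=0<Q_{n-2}$.
\end{proof}

\section{Concluding remarks}\label{S4}

We have shown that a single system \eqref{FHN} can carry infinitely many stable traveling waves, one for each number of pulses. The mechanism is visible in \eqref{fj}. Behind a pulse, the inhibiting component relaxes faster than the activating one. Their combined effect therefore returns to the level seen by the leading front at a finite distance, and it does so transversally. A further pulse can lock in at that point, and the slope $\mu_j$ of the crossing keeps it there. Since the pulses ahead hardly notice the addition, the construction can be repeated.

Several questions remain. We have not made $\eps_0$ explicit, and we do not claim that the basins of attraction are uniform in $N$. The nonexistence statements concern waves whose scaled speed, widths and gaps stay in a compact subset of $(0,\infty)$ as $\eps\to0$. For $\alpha,\beta>0$ and two distinct slow components, we have excluded $N=2$, but not $N\ge3$. Finally, it would be interesting to locate the Hopf bifurcations reported in \cite{TH} as functions of $N$; the determinant $\Delta$ gives an explicit equation for them.

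\appendix
\section{Estimates for case (c)}

Let $(\alpha,\beta,\gamma,D^2,\hat\tau,\hat\theta)=(4,-1,0.8,3,1,3)$, so that $\lambda_0=1/6$ and $\eta_c=c/2$. We take
\[
I=[3.76,3.78],\qquad d=3.6,\qquad d'=13.5,\qquad\delta=10^{-5},\qquad\omega=1/40 .
\]
With $k_1=4$ and $k_2=4/3$, we have $a_i=(\sqrt{c^2+k_i}-c)/2$ and $\nu_i=c/\sqrt{c^2+k_i}$. These functions are monotone in $c$. Up to errors below $10^{-5}$, their endpoint values are
\[
\begin{array}{c|cccc}
c&a_1&a_2&\nu_1&\nu_2\\\hline
3.76&0.24941&0.08666&0.88287&0.95594\\
3.78&0.24825&0.08622&0.88390&0.95637
\end{array}
\]
Since $0.4714<\kappa<0.4715$, we obtain $\Gamma(3.76)>0.802$ and $\Gamma(3.78)<0.798$. On $I$,
\[
0.248<a_1<0.25,\quad0.0862<a_2<0.0867,\quad7.53<A_1<7.54,\quad1.955<|A_2|<1.957 .
\]

\emph{Condition (C1).} We have $r_1^2=c^2+3.9$ and $r_2^2=9c^2+11.1$. Thus $r_1>4.24$ and $r_2>11.7$, and
\[
16r_1^{-3}+36r_2^{-3}<0.210+0.023<\kappa/2 .
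\]

\emph{Condition (C2).} We have $M_0<2.1$ and $e^{\eta_cd}\ge e^{6.768}>860$, so $X<0.0012$. Hence $5X^2<\delta$ and $M_0(2X+X^2)<0.0051<\kappa\omega/2$.

\emph{Conditions \eqref{R1}--\eqref{R3}.} We have
\begin{gather*}
e^{-a_1d}>e^{-0.9}>0.406,\qquad e^{-a_2d}<e^{-0.31}<0.7335,\\
e^{-a_1d'}<e^{-3.348}<0.0352,\qquad e^{-a_2d'}>e^{-1.171}>0.31,
\end{gather*}
and $m>1.955\cdot0.2665>0.52$. The three conditions now follow from
\begin{align*}
7.53\cdot0.406-1.957\cdot0.7335&>1.62>2\gamma+4\delta,\\
0.52\,(0.31-0.0352)&>0.142>3.985\cdot0.0352+4\delta,\\
0.161\cdot0.52\cdot0.31&>0.025>2a_1\delta+2\kappa\omega .
\end{align*}

\end{document}
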